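# Sharp conditions for the orientability of line fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniaxial nematic liquid crystal can be described by a unit vector field $n$ or by the line field $Q=s(n\otimes n-\frac13 Id)$. Ball and Zarnescu showed that on simply-connected domains the two descriptions agree in $W^{1,p}$ precisely when $p\ge2$. We prove an orientability criterion that involves no derivatives, holds in every dimension and requires no regularity of the domain.

From it we obtain the optimal integrability condition on $\nabla Q$ among all rearrangement-invariant spaces, with a sharp threshold in the plane. We also determine all Besov spaces in which line fields can be oriented, and answer two questions of Mironescu, Russ and Sire on circle-valued maps.

## 1 Introduction

The molecules of a nematic liquid crystal line up locally along an axis, without distinguishing between its two ends. The Oseen-Frank theory records this axis by a unit vector $n$. The constrained Landau-de Gennes theory records only the line, through the tensor
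$$Q=P(n):=s\left(n\otimes n-\tfrac13 Id\right),$$
where $s\neq0$ is a constant. One theory can replace the other only if each line field in the class considered is *orientable*, that is, comes from a vector field in the same class. The standard obstruction is the defect of index one half,
$$V(x)=P\left(\cos\tfrac\theta2,\sin\tfrac\theta2,0\right),\qquad x'=(x_1,x_2)=|x'|(\cos\theta,\sin\theta).$$

Ball and Zarnescu [3, Theorem 2] proved that $W^{1,p}$ line fields are orientable for $p\ge2$, but not in general for $p<2$, on bounded simply-connected domains of $\mathbb R^2$ or $\mathbb R^3$ with continuous boundary. Bethuel and Chiron [6] treated general coverings; see also [18], and [7] for the circle. Mironescu and Van Schaftingen [17] completed the Sobolev scale: for compact coverings, lifting in $W^{\alpha,p}$ fails exactly when $1\le\alpha p<2$. Besov spaces were studied for the circle in [16], where several cases were left open. Orientations with jumps are the subject of [14, 10, 9].

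We show that much less than $\nabla Q\in L^2$ is needed. Put $g=|\nabla Q|/(\sqrt2|s|)$ and
$$\Theta(Q,U)=\liminf_{\lambda\to\infty}\ \lambda\int_U(g-\lambda)_+\,dx .$$
On any simply-connected domain, a $W^{1,1}_{loc}$ line field with $\Theta=0$ is orientable. In the plane $\Theta<\pi/4$ suffices, and $\pi/4$ cannot be increased (Theorem 2). It follows that a rearrangement-invariant condition on $\nabla Q$ forces orientability if and only if it excludes the single field $V$. For a convex energy density $\Phi(|\nabla Q|)$ this means $\int_1^\infty\Phi(t)t^{-3}dt=\infty$.

We then show that the line fields of the Besov space $B^\alpha_{p,q}$ are all orientable if and only if
$$\alpha p<1,\qquad\text{or}\quad \alpha p=2\ \text{ and }\ q<\infty,\qquad\text{or}\quad\alpha p>2$$
(Theorem 3). The case $q=p$ corresponds to [6, 17]. The main new cases are $\alpha p=2$, $p<q<\infty$, and $\alpha p=1$, $q=\infty$. In these two cases we also settle questions left open in [16].

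The positive results at and above the critical exponent come from one criterion (Theorem 1). It asks that, along some sequence $t\to0$, the coordinate segments of length $t$ on which $Q$ oscillates appreciably have initial points filling a set of measure $o(t^2)$.

Several ingredients have precedents. Lower-limit conditions of the same type as $\Theta=0$, and the divergence condition on $\Phi$, were used by Hajłasz, Iwaniec, Malý and Onninen [12] to approximate maps by smooth ones. There the critical exponent is the dimension of the domain, so that in the plane their work is the closest precursor of Theorem 2(i). Lower bounds on circles go back to [5], and related estimates as $p\uparrow2$ appear in [21]. Restriction to generic grids is a standard device [22, 13, 11]. The idea of controlling a lifting by the oscillation along segments is taken from [17], the dyadic construction for $\alpha p<1$ from [7], and the use of dipoles from [8].

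Section 2 fixes the notation and passes from local to global liftings. Section 3 contains the oscillation criterion. We apply it to fields with an integrable gradient in Section 4 and to Besov spaces in Section 5.

## 2 Notation and preliminary results

Throughout, $d\ge2$. A *domain* is a connected open subset of $\mathbb R^d$, and a *cube* is an open cube with edges parallel to $e_1,\dots,e_d$. We write $\mathcal Q=P(\mathbb S^2)$ and $\delta=|s|/(4d)$. Since $|P(n)-P(m)|^2=2s^2(1-(n\cdot m)^2)$, we have
$$|n-m|\le |P(n)-P(m)|/|s|\qquad\text{if } n\cdot m\ge0. \tag{1}$$
Suppose that $n$ is continuous on a segment on which $P(n)$ has oscillation at most $\delta$. Then $n(x)\cdot n(y)$ cannot vanish there, so it is positive, and
$$\operatorname{osc} n\le \frac1{4d}. \tag{2}$$

In this section and the next we allow a general covering $P:\tilde N\to N=\tilde N/G$. Here $\tilde N$ is a connected Riemannian manifold, $G$ is a countable group of isometries acting freely and properly, and $N$ is compact and embedded in a Euclidean space. Distinct points of a fibre are then at a distance bounded below. We fix $\delta>0$ such that every subset of $N$ of diameter at most $3\delta$ lies in an evenly covered open set. For line fields $G=\{\pm1\}$, and the value of $\delta$ above is admissible. The other example we need is $\mathbb R\to\mathbb S^1$.

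**Definition 1.** A measurable map is *continuous in the direction $e$* if on almost every line parallel to $e$ it agrees almost everywhere with a continuous map. It is *line-continuous* if this holds for $e=e_1,\dots,e_d$. A *lifting* of a line-continuous $u:\Omega\to N$ is a line-continuous $\tilde u:\Omega\to\tilde N$ with $P(\tilde u)=u$ a.e.

Oscillations on segments always refer to the continuous versions. For an open set $U\subset\Omega$ and a unit vector $e$ let
$$E_e(t,U)=\Big\{x:\ [x,x+te]\subset U,\ \operatorname*{osc}_{[x,x+te]}u>\delta\Big\},\qquad E(t,U)=\bigcup_{i=1}^dE_{e_i}(t,U),$$
$$\mathcal D(u,U)=\liminf_{t\to0}\ t^{-2}|E(t,U)| .$$
The only assumption on the domain will be

**(T)** every homomorphism $\pi_1(\Omega)\to G$ is trivial.

For line fields this says that $\pi_1(\Omega)$ has no subgroup of index two.

**Lemma 1.** *Let $\Omega$ be a domain and let $u:\Omega\to N$ be line-continuous.*

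*(i) Two liftings of $u$ differ by a constant element of $G$.*

*(ii) If (T) holds and $u$ has a lifting near each point, then it has a lifting on $\Omega$.*

**Proof.** (i) Two liftings differ by a measurable $\gamma:\Omega\to G$. By uniqueness of path lifting, $\gamma$ is a.e. constant on almost every segment parallel to an axis. By Fubini's theorem it is a.e. constant on each cube in $\Omega$, hence on $\Omega$.

(ii) Cover $\Omega$ by countably many cubes $K_k$ carrying liftings $\tilde u_k$. By (i), $\tilde u_k=\gamma_{kl}\tilde u_l$ on $K_k\cap K_l$, with constant $\gamma_{kl}\in G$. These constants form a cocycle and so define a principal $G$-covering of $\Omega$. Its monodromy is trivial by (T), whence $\gamma_{kl}=\gamma_k^{-1}\gamma_l$ for suitable $\gamma_k\in G$. The maps $\gamma_k\tilde u_k$ agree on overlaps. $\Box$

For Sobolev fields Definition 1 gives the usual notion of orientation (compare [3, Lemma 1]).

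**Lemma 2.** *Every $Q\in W^{1,1}_{loc}(\Omega,\mathcal Q)$ is line-continuous. Its liftings are exactly the maps $n\in W^{1,1}_{loc}(\Omega,\mathbb S^2)$ with $P(n)=Q$, and they satisfy $|\nabla n|=g$.*

**Proof.** The map $P$ is a local diffeomorphism that multiplies lengths by $\sqrt2|s|$. So a continuous lifting of an absolutely continuous curve is absolutely continuous, with speed divided by $\sqrt2|s|$. Now use the characterization of $W^{1,1}_{loc}$ by absolute continuity on lines. $\Box$

## 3 Orientability on arbitrary domains

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be a domain satisfying (T), and let $u:\Omega\to N$ be line-continuous. Suppose that each point of $\Omega$ lies in a cube $K\subset\Omega$ with $\mathcal D(u,K)=0$ or, when $d=2$, merely with $\mathcal D(u,K)<1$. Then $u$ has a lifting.*

**Proof.** By Lemma 1 it is enough to lift $u$ on such a cube $K$.

*Step 1. Transport along segments.* Let $u_i$ be a Borel representative of $u$ that is continuous on almost every line parallel to $e_i$; one is obtained from limits of averages along these lines. Let $Y$ be the set of $x\in K$ such that, for every $i$, we have $u_i(x)=u(x)$ and $u_i$ is continuous on the line through $x$ parallel to $e_i$. It has full measure. Composing $u$ with a Borel section of $P$, we get a measurable $\nu:K\to\tilde N$ with $P(\nu)=u$.

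For $x,\,x+ae_i\in Y$, lift $u_i$ continuously along $[x,x+ae_i]$, starting from $\nu(x)$. The lifting ends at $T_i(x,a)\,\nu(x+ae_i)$ for a unique $T_i(x,a)\in G$. The function $T_i$ is measurable in $(x,a)$, since it can be computed from the values of $u_i$ on any sufficiently fine equal subdivision of the segment. Moreover
$$T_i(x,a+b)=T_i(x,a)\,T_i(x+ae_i,b). \tag{3}$$

As $a\to0$, the endpoint of the lifted segment tends to $\nu(x)$ for a.e. $x$. Also $\nu(\cdot+ae_i)\to\nu$ in measure, because translation is continuous in measure. The endpoint and $\nu(x+ae_i)$ lie in the same fibre, so they coincide outside a set whose measure tends to zero. Thus $T_i(\cdot,a)\to1$ in measure. By (3), $a\mapsto T_i(\cdot,a)$ is continuous in measure.

*Step 2. Almost every rectangle lifts.* Fix $i\ne j$. For a rectangle $R(x,a,b)=x+[0,a]e_i+[0,b]e_j\subset K$ with vertices in $Y$, put
$$H(x,a,b)=T_i(x,a)\,T_j(x+ae_i,b)\,T_i(x+be_j,a)^{-1}\,T_j(x,b)^{-1}.$$
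Then $H=1$ if and only if the restriction of $u$ to the boundary of the rectangle lifts to a closed loop.

Fix $a,b>0$ and set $a_t=t\lfloor a/t\rfloor$, $b_t=t\lfloor b/t\rfloor$. Among the points $x$ with $R(x,a,b)\subset K$, let $F$ consist of those with $H(x,a,b)\ne1$, and $F_t$ of those with $H(x,a_t,b_t)\neq1$. Step 1 and the continuity of translations give $|F\setminus F_t|\to0$ as $t\to0$.

For a.e. $x\in F_t$ all points of $(x+t\mathbb Z^d)\cap K$ lie in $Y$. Divide $R(x,a_t,b_t)$ into squares of side $t$. If the boundary of every square lifted to a closed loop, so would that of the rectangle. Hence one square fails to do so. By the choice of $\delta$, the oscillation of $u$ on one of its sides exceeds $\delta$. Therefore, up to a null set,
$$F_t\subset\bigcup_{0\le k\le a/t,\ \ 0\le l\le b/t}\big(E(t,K)-t(ke_i+le_j)\big). \tag{4}$$
It follows that $|F|\le ab\,\mathcal D(u,K)$, and so $|F|=0$ if $\mathcal D(u,K)=0$.

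Now let $d=2$ and suppose that $|F|>0$. Given $\varepsilon>0$, choose a square $B$ with $|F\cap B|>(1-\varepsilon)|B|$. It can be covered by $(1+o(1))|B|t^{-2}$ squares of side $t$. Each of them meets $E(t,K)+t\mathbb Z^2$ in a set of measure at most $|E(t,K)|$. So, for small $t$, (4) gives
$$(1-\varepsilon)|B|\le|F_t\cap B|\le(1+o(1))\,|B|\,t^{-2}|E(t,K)| .$$
Hence $\mathcal D(u,K)\ge1$, contrary to the hypothesis.

In both cases Fubini's theorem shows that $H(x,a,b)=1$ for a.e. $(x,a,b)$. The same holds for side lengths of either sign, since closedness of the lifted loop does not depend on the initial vertex.

*Step 3. Construction of the lifting.* For $x,y\in K$ let $z^k=(y_1,\dots,y_k,x_{k+1},\dots,x_d)$ and
$$\Gamma(x,y)=T_1(z^0,y_1-x_1)\,T_2(z^1,y_2-x_2)\cdots T_d(z^{d-1},y_d-x_d).$$
This is the transport along the staircase path from $x$ to $y$, and is defined for a.e. $(x,y)$. We claim that for each $i$ and a.e. $(x,y,a)$ with $y+ae_i\in K$,
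$$\Gamma(x,y+ae_i)=\Gamma(x,y)\,T_i(y,a). \tag{5}$$

For $k>i$ consider the rectangle with vertices $z^{k-1}$, $z^k$, $z^k+ae_i$, $z^{k-1}+ae_i$. It lies in $K$. The linear map $(x,y,a)\mapsto(z^{k-1},a,y_k-x_k)$ is onto, so Step 2 applies to this rectangle for a.e. $(x,y,a)$. Take the staircase to $y$ followed by $[y,y+ae_i]$, and push the last segment across these rectangles for $k=d,\dots,i+1$. The transport is unchanged. After merging the two consecutive segments parallel to $e_i$ by (3), we have the staircase to $y+ae_i$. This proves (5).

Fix $x$ such that (5) holds for every $i$ and a.e. $(y,a)$, and define $\tilde u(y)=\Gamma(x,y)\nu(y)$. For a.e. $y$ we have, for a.e. $a$,
$$\tilde u(y+ae_i)=\Gamma(x,y)\,T_i(y,a)\,\nu(y+ae_i).$$
The right-hand side is the value at $y+ae_i$ of the continuous lifting of $u_i$ along the line that starts from $\tilde u(y)$. Thus $\tilde u$ is line-continuous. $\Box$

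## 4 Orientability criteria in terms of the gradient

For $Q\in W^{1,1}_{loc}(\Omega,\mathcal Q)$, let $\Sigma(Q)$ be the set of points of $\Omega$ having no neighbourhood on which $Q$ is orientable in $W^{1,1}$. No structure is assumed on this set.

**Theorem 2.** *Let $\Omega\subset\mathbb R^d$ be open and $Q\in W^{1,1}_{loc}(\Omega,\mathcal Q)$.*

*(i) Let $\Omega$ be a domain satisfying (T). Suppose that each point has a neighbourhood $U$ with $\Theta(Q,U)=0$ or, when $d=2$, merely with $\Theta(Q,U)<\pi/4$. Then $Q=P(n)$ for some $n\in W^{1,1}_{loc}(\Omega,\mathbb S^2)$, and $|\nabla n|=g$ a.e.*

*(ii) If $d=2$, then $\#\Sigma(Q)\le\frac4\pi\,\Theta(Q,\Omega)$.*

*(iii) If $d\ge3$ and $\Pi$ is a two-dimensional subspace, then, in the sense of upper integrals,*
$$\int_{\Pi^\perp}\#\Sigma\big(Q|_{\Omega\cap(y+\Pi)}\big)\,dy\le\frac4\pi\,\Theta(Q,\Omega).$$

*The constants are optimal. For $d\geq3$ the condition $\Theta=0$ in (i) cannot be replaced by any positive threshold.*

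**Proof.** Let $\eta=\delta/(\sqrt2|s|)$ and $\lambda=\eta/(2t)$. For a.e. $x\in E_{e_i}(t,U)$ we have $\int_0^tg(x+re_i)\,dr>\eta$, and hence
$$\int_0^t\big(g(x+re_i)-\lambda\big)_+\,dr>\frac\eta2 .$$
Integrating in $x$ gives $\frac\eta2|E_{e_i}(t,U)|\le t\int_U(g-\lambda)_+\,dx$. Thus
$$\mathcal D(Q,U)\le 4d\,\eta^{-2}\,\Theta(Q,U). \tag{6}$$
Together with Theorem 1 and Lemma 2, this proves (i) when $\Theta=0$.

*The case $d=2$.* In proving (ii) we may assume that $\Theta(Q,\Omega)<\infty$. If a square $K\subset\Omega$ meets $\Sigma(Q)$, then $\mathcal D(Q,K)\ge1$ by Theorem 1, and so $\Theta(Q,K)\ge\eta^2/8$ by (6). Since $\Theta(Q,\cdot)$ is superadditive on disjoint sets, $\Sigma(Q)$ is finite.

Let $a\in\Sigma(Q)$, and let $B_R(a)\subset\subset\Omega$ contain no other point of $\Sigma(Q)$. The field $(r,\theta)\mapsto Q(a+r(\cos\theta,\sin\theta))$ is locally orientable on the strip $(0,R)\times\mathbb R$. By Lemmas 1 and 2 it has an orientation $\hat n\in W^{1,1}_{loc}$, and
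$$\hat n(r,\theta+2\pi)=\pm\hat n(r,\theta)$$
with a constant sign.

If the sign were $+$, then $\hat n$ would define an orientation on the punctured disc, with integrable gradient. Almost every line misses $a$, so this orientation would belong to $W^{1,1}(B_R(a))$, contradicting $a\in\Sigma(Q)$. Hence for a.e. $r$ the curve $\hat n(r,\cdot)|_{[0,2\pi]}$ joins antipodal points of $\mathbb S^2$, and
$$\int_{\partial B_r(a)}g\,d\mathcal H^1\ge\pi .$$
For $\rho=1/(2\lambda)<R$ we obtain
$$\lambda\int_{B_\rho(a)}(g-\lambda)_+\,dx\ge\lambda(\pi\rho-\lambda\pi\rho^2)=\frac\pi4 .$$
These discs are disjoint for large $\lambda$, and (ii) follows. Applied to each $U$, (ii) shows that $\Sigma(Q)$ is empty under the planar hypothesis of (i). Lemma 1 then completes the proof of (i).

*The case $d\ge3$.* For a.e. $y$, the restriction of $Q$ to $\Omega\cap(y+\Pi)$ is in $W^{1,1}_{loc}$ and its gradient is bounded by $|\nabla Q|$. Choose $\lambda_k\to\infty$ realizing $\Theta(Q,\Omega)$. By (ii),
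$$\frac\pi4\,\#\Sigma\big(Q|_{\Omega\cap(y+\Pi)}\big)\le\liminf_{k\to\infty}\lambda_k\int_{\Omega\cap(y+\Pi)}(g-\lambda_k)_+\,d\mathcal H^2 ,$$
and Fatou's lemma gives (iii).

*Optimality.* The field $V$ is not orientable near any point of the axis $\{x'=0\}$, since an orientation in $W^{1,1}$ would be continuous on almost every circle around the axis. For this field $g=1/(2|x'|)$, and
$$\lambda\int_{\mathbb R^2}\Big(\frac1{2|x'|}-\lambda\Big)_+dx'=\frac\pi4 .$$
So for a ball $\Omega$ meeting the axis, dominated convergence gives $\Theta(V,\Omega)=\frac\pi4\mathcal H^{d-2}(\Omega\cap\{x'=0\})$. Equality therefore holds in (ii), and in (iii) for $\Pi=\operatorname{span}(e_1,e_2)$. For $d\ge3$ this value is arbitrarily small when the axis passes close to the boundary of the ball. $\Box$

**Remark 1.** If $g\in L^2$, then $\lambda\int(g-\lambda)_+\le\int_{\{g>\lambda\}}g^2\to0$. Thus (i) contains the positive part of [3, Theorem 2], with no assumption on $\partial\Omega$.

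The hypothesis $\Theta=0$ does not imply $g\in L^p$ for any $p>1$. For example, let $A_1$ be large and $A_{k+1}=e^{kA_k}$. Let $g$ equal $A_k$ on a set of measure $1/(A_k\log A_k)$, and vanish outside these disjoint sets. Then $g\in L^1$ lies in no $L^p$ with $p>1$, while $A_k\int(g-A_k)_+\le2/k$.

We can now decide exactly which integrability conditions imply orientability. Rearrangement-invariant Banach function spaces are understood as in [4].

**Corollary 1.** *Let $\Omega\ni0$ be a bounded domain satisfying (T).*

*(i) Let $X$ be a rearrangement-invariant Banach function space on $\Omega$. Every $Q\in W^{1,1}(\Omega,\mathcal Q)$ with $|\nabla Q|\in X$ is orientable if and only if $|x'|^{-1}\notin X$.*

*(ii) Let $\Phi:[0,\infty)\to[0,\infty)$ be convex, with $\Phi(0)=0$. Every $Q\in W^{1,1}(\Omega,\mathcal Q)$ with $\int_\Omega\Phi(|\nabla Q|)\,dx<\infty$ is orientable if and only if $\int_1^\infty\Phi(t)t^{-3}dt=\infty$.*

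**Proof.** Let $f=|x'|^{-1}$. For any $\varepsilon>0$, the integral $\int_\Omega\Phi(\varepsilon f)$ is finite exactly when $\int_1^\infty\Phi(t)t^{-3}dt$ is. The field $V$ therefore shows that both conditions are necessary.

Conversely, suppose that $Q$ is not orientable. By Theorem 2 there are $c,\lambda_0>0$ such that $\int_\Omega(|\nabla Q|-\lambda)_+\ge c/\lambda$ for $\lambda\geq\lambda_0$. On the other hand, $\int_\Omega(\varepsilon f-\lambda)_+\le C\min(\varepsilon^2/\lambda,\varepsilon)$. For small $\varepsilon$ it follows that
$$\int_\Omega(\varepsilon f-\lambda)_+\,dx\le\int_\Omega(|\nabla Q|-\lambda)_+\,dx\qquad\text{for all }\lambda\ge0. \tag{7}$$
The function $\Phi$ is a positive superposition of the functions $(t-\lambda)_+$. Hence $\int\Phi(\varepsilon f)\le\int\Phi(|\nabla Q|)$, which proves (ii).

The decreasing rearrangement of a function $h\geq0$ satisfies $\int_0^th^*=\inf_{\lambda\ge0}\{\lambda t+\int(h-\lambda)_+\}$. So (7) gives $\int_0^t(\varepsilon f)^*\le\int_0^t|\nabla Q|^*$ for all $t$. By the Hardy-Littlewood-Pólya principle [4, Chapter 2, §4], this inequality and $|\nabla Q|\in X$ imply $f\in X$. This proves (i). $\Box$

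**Remark 2.** Orientability thus holds for $\nabla Q$ in each Lorentz space $L^{2,q}$ with $q<\infty$. It also holds for energies growing like $t^2/\log t$ or $t^2/(\log t\,\log\log t)$. Subquadratic energies were proposed in [2] in order to give defects finite energy. Corollary 1 locates the exact growth at which the finite-energy configurations of the two theories cease to correspond.

## 5 Line fields in Besov spaces

In this section $\Omega$ is a bounded Lipschitz domain, $\alpha>0$, $1\le p<\infty$ and $1\le q\le\infty$. The space $B^\alpha_{p,q}(\Omega)$ consists of the restrictions to $\Omega$ of functions in $B^\alpha_{p,q}(\mathbb R^d)$. Let $\Delta_hf=f(\cdot+h)-f$ and
$$\omega_M(f,t)=\sup_{|h|\le t}\|\Delta_h^Mf\|_{L^p(\{x:\,[x,x+Mh]\subset\Omega\})}.$$
We use three standard facts.

- **(B1)** For any integer $M>\alpha$, a function $f\in L^p(\Omega)$ is in $B^\alpha_{p,q}(\Omega)$ if and only if $(2^{k\alpha}\omega_M(f,2^{-k}))_{k\ge0}\in\ell^q$ [15].
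- **(B2)** A bounded function in $B^\alpha_{p,q}(\Omega)$ has an extension in $B^\alpha_{p,q}(\mathbb R^d)\cap L^\infty$. This follows by real interpolation, since Stein's extension operator [20, Chapter VI] is bounded on $L^p$, $W^{M,p}$ and $L^\infty$.
- **(B3)** If $f\in B^\alpha_{p,q}(\mathbb R^d,\mathbb R^m)\cap L^\infty$ and $\Psi$ is smooth, then $\Psi(f)-\Psi(0)\in B^\alpha_{p,q}(\mathbb R^d)$ [19, Chapter 5].

### 5.1 Oscillation along segments

The first lemma is a Besov counterpart of the reverse oscillation inequality of [17]. It does not require the restrictions of $f$ to lines or planes to lie in the same Besov space, which can fail for $q>p$ [16].

**Lemma 3.** *Let $\alpha p>1$, $\delta>0$ and $f\in B^\alpha_{p,q}(\mathbb R^d,\mathbb R^m)\cap L^\infty$. Then $f$ is continuous in every direction. Moreover, the nondecreasing function*
$$\mu(t)=\sup_{|e|=1}\Big|\Big\{x:\operatorname*{osc}_{[x,x+te]}f>\delta\Big\}\Big|$$
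*satisfies $\big(2^{k\alpha}\mu(2^{-k})^{1/p}\big)_{k\ge\kappa}\in\ell^q$ for some $\kappa$. In particular, $\mu(t)=o(t^2)$ if $\alpha p>2$, or if $\alpha p=2$ and $q<\infty$.*

**Proof.** Let $f=\sum_{j\ge0}f_j$ be the Littlewood-Paley decomposition, so that $c_j=2^{j\alpha}\|f_j\|_p$ is in $\ell^q$. Bernstein's inequalities give
$$\|\nabla f_j\|_p\le C2^j\|f_j\|_p,\qquad \Big\|\nabla\sum_{j\le l}f_j\Big\|_\infty\le C2^l\|f\|_\infty .$$
Choose an integer $\kappa\geq0$ with $C2^{-\kappa}\|f\|_\infty\le\delta/2$, and let $t=2^{-k}$ with $k\ge\kappa$. Then $\sum_{j\le k-\kappa}f_j$ oscillates by at most $\delta/2$ on every segment of length $t$.

For $j>k-\kappa$ let $f_j^\sharp(x)=\sup_{[x,x+te]}|f_j|$. We have
$$f_j^\sharp(x)^p\le\frac1t\int_0^t|f_j|^p(x+re)\,dr+p\int_0^t\big(|f_j|^{p-1}|\nabla f_j|\big)(x+re)\,dr .$$
Integrating in $x$ gives $\|f^\sharp_j\|_p\le C2^{(j-k)/p}\|f_j\|_p$, where $C$ depends on $\kappa$ but not on $e$. Hence
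$$\Big\|\sum_{j>k-\kappa}f_j^\sharp\Big\|_p\le C2^{-k\alpha}\sum_{j>k-\kappa}2^{-(j-k)(\alpha-1/p)}c_j<\infty. \tag{8}$$
So the series $\sum f_j$ converges uniformly on $[x,x+te]$ for a.e. $x$, which proves continuity in the direction $e$.

If the oscillation of $f$ on this segment exceeds $\delta$, then $\sum_{j>k-\kappa}f^\sharp_j(x)>\delta/4$. The assertion about $\ell^q$ now follows from (8), Chebyshev's inequality and Young's inequality for sequences. The last assertion follows because $\mu$ is monotone. $\Box$

The second lemma measures the cost of orienting $V$. When $d=2$, omit the factor $I$ and put $|I|=1$.

**Lemma 4.** *There is $c_0>0$ with the following property. Let $Z=(-r,r)^2\times I$, where $I\subset\mathbb R^{d-2}$ is a cube, and let $n:Z\to\mathbb S^2$ be measurable with $P(n)=V$ a.e. Then for $0<t\le c_0r$,*
$$\sum_{i=1}^2\big|\{y:\ [y,y+2te_i]\subset Z,\ |\Delta^2_{te_i}n(y)|\ge1\}\big|\ge\tfrac18\,rt\,|I| .$$

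**Proof.** For a.e. $x\in[0,t)^2\times I$, the identity $P(n)=V$ holds at all points of $Z$ of the form $x+t(l_1e_1+l_2e_2)$ with $l_1,l_2\in\mathbb Z$. Fix such an $x$. For each integer $k$ with $r/2\le kt\le3r/4$, the points with $\max(|l_1|,|l_2|)=k$ lie on a square loop going once around the axis. If $c_0$ is small, there are at least $r/(8t)$ such loops, and $|\nabla V|\le C/r$ near them. By (1), for $y$ on a loop, both $n(y+te_i)$ and $n(y+2te_i)$ are then within $\frac14$ of $\pm n(y)$.

Suppose that the sign is $+$ for every pair of neighbours $y,\,y+te_i$ on a loop. Then the continuous liftings along the sides join up to orient $V$ on that loop, which is impossible. So the sign is $-$ for some pair, and there $|\Delta^2_{te_i}n(y)|\ge2-\frac34>1$. The loops are disjoint, and integration in $x$ gives the result. $\Box$

### 5.2 The classification

**Theorem 3.** *Let $\Omega$ be a bounded Lipschitz domain satisfying (T). The following are equivalent.*

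*(a) For every $Q\in B^\alpha_{p,q}(\Omega,\mathcal Q)$ there is $n\in B^\alpha_{p,q}(\Omega,\mathbb S^2)$ with $P(n)=Q$.*

*(b) Either $\alpha p<1$, or $\alpha p=2$ and $q<\infty$, or $\alpha p>2$.*

**Proof.** *The case $\alpha p>2$, or $\alpha p=2$ and $q<\infty$.* Extend $Q$ by (B2), and let $\mu$ be as in Lemma 3. Since $\mu(t)=o(t^2)$, Theorem 1 provides a lifting $n$.

We first show that $n$ is continuous in every direction. Applied in any other orthonormal frame, Theorem 1 gives a lifting $n'$ that is continuous in the directions of that frame. Let $\tau=n\cdot n'\in\{\pm1\}$. Take a ball $B\subset\subset\Omega$ and a small vector $z$, and join $x\in B$ to $x+z$ by a staircase path in each of the two frames.

Outside a set of $x$ of measure at most $2d\,\mu(|z|)$, the oscillation of $Q$ on every edge of both paths is at most $\delta$. For such $x$, (2) gives
$$|n(x+z)-n(x)|\le\tfrac14,\qquad|n'(x+z)-n'(x)|\le\tfrac14,$$
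so that $\tau(x+z)=\tau(x)$. Hence $\|\Delta_z\tau\|_{L^1(B)}=o(|z|)$, and $\nabla\tau=0$ in the sense of distributions. Thus $n'=n$ a.e. or $n'=-n$ a.e., as required.

Let $v$ range over the standard basis of $\mathbb R^3$ and its negatives. For a $3\times3$ matrix $S$ put
$$\Psi_v(S)=\chi(|Av|)\,\frac{Av}{|Av|},\qquad A=\frac Ss+\frac13Id,$$
where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[\frac14,\infty)$. Then $\Psi_v$ is smooth, and $\Psi_v(P(m))=m$ whenever $m\cdot v\ge\frac14$.

Fix an integer $M>\alpha$, and let $h=te$ with $|e|=1$. Suppose that $[x,x+Mh]\subset\Omega$ and $x\notin E_e(Mt,\Omega)$. Choose $v$ with $n(x)\cdot v\ge1/\sqrt3$. By (2), $n\cdot v\geq\frac14$ on the whole segment, and so $n=\Psi_v(Q)$ there. At the remaining points we use $|\Delta_h^Mn|\le2^M$. This gives
$$\omega_M(n,t)\le\sum_v\omega_M(\Psi_v(Q),t)+2^M\mu(Mt)^{1/p}.$$
By (B3), Lemma 3 and (B1), we conclude that $n\in B^\alpha_{p,q}(\Omega)$.

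*The case $\alpha p<1$.* We follow the dyadic argument of [7, 16]. After rescaling, $\overline\Omega$ lies in a unit cube, to which we extend $Q$ by a constant in $\mathcal Q$. This increases $\omega_1(Q,t)$ by at most $Ct^{1/p}$, so the extension is still in $B^\alpha_{p,q}$.

On each dyadic cube $D$ of side $2^{-k}$, let $Q_k$ be a constant in $\mathcal Q$ with
$$\int_D|Q-Q_k|^p\,dx\le\frac1{|D|}\int_D\int_D|Q(x)-Q(y)|^p\,dx\,dy .$$
Then $\|Q-Q_k\|_p\le C\omega_1(Q,\sqrt d\,2^{-k})$. Choose inductively $n_k$, constant on the same cubes, with $P(n_k)=Q_k$ and $n_k\cdot n_{k-1}\ge0$. By (1), the sequence $b_k=2^{k\alpha}\|n_k-n_{k-1}\|_p$ is in $\ell^q$. Hence $n_k$ converges in $L^p$ to a unit vector field $n$ with $P(n)=Q$.

A function $f$ that is constant on the dyadic cubes of side $2^{-j}$ satisfies $\omega_1(f,t)\le C\min(1,2^jt)^{1/p}\|f\|_p$. Therefore
$$2^{k\alpha}\omega_1(n,2^{-k})\le C\sum_{j\ge1}2^{(k-j)\alpha}\min\big(1,2^{(j-k)/p}\big)\,b_j .$$
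The right-hand side is in $\ell^q$ because $0<\alpha<1/p$.

*The case $1<\alpha p<2$, or $\alpha p=1$ and $q<\infty$, or $\alpha p=2$ and $q=\infty$.* We may assume that $[-1,1]^d\subset\Omega$. Since
$$|\Delta^3_hV(x)|\le C\min\big(1,|h|^3|x'|^{-3}\big),$$
we have $\omega_3(V,t)^p\le Ct^2$. So $V\in B^{2/p}_{p,\infty}(\Omega)\subset B^\alpha_{p,q}(\Omega)$. An orientation $n\in B^\alpha_{p,q}(\Omega)$ would belong to $B^{1/p}_{p,q_0}(\Omega)$ for some $q_0<\infty$. By (B1) it would satisfy $\omega_2(n,2^{-k})^p=o(2^{-k})$, contradicting Lemma 4.

*The case $\alpha p=1$, $q=\infty$.* Again let $[-1,1]^d\subset\Omega$. Choose a line field $W$ on $\mathbb R^2$, with values in $P(\mathbb S^1\times\{0\})$, having the following properties:

- it equals a constant $Q_0$ outside a compact subset of $(0,1)^2$;
- it is smooth except at two points $a$ and $b$;
- it equals $V(\cdot-a)$ near $a$, and $\bar V(\cdot-b)$ near $b$, where $\bar V$ is obtained from $V$ by replacing $\theta$ with $-\theta$.

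Such a field exists because the two degrees cancel. As for $V$, the function $w=W-Q_0$ satisfies $\|\Delta_h^3w\|^p_{L^p(\mathbb R^2)}\le C\min(|h|^2,1)$. Define
$$Q(x)=Q_0+\sum_{j\ge1}\sum_{l=0}^{2^j-1}w\big(2^jx_1-l,\ 2^jx_2-1\big). \tag{9}$$
The terms have disjoint supports, so $Q$ is a line field. For the same reason, at most four terms contribute to $\Delta_h^3Q$ at any point. Consequently
$$\omega_3(Q,t)^p\le C\sum_{j\ge1}2^j\min(t^2,4^{-j})\le Ct,$$
and $Q\in B^{1/p}_{p,\infty}(\Omega)$.

Let $n$ be any measurable unit vector field with $P(n)=Q$. Each of the $2^j$ terms of generation $j$ carries a translate of a set $Z$ as in Lemma 4, with $I=(0,1)^{d-2}$ and $r=r_02^{-j}$ for a fixed $r_0>0$. These sets are disjoint. Hence, for small $t$,
$$\omega_2(n,t)^p\ge\frac1{16}\sum_{j\geq1:\ t\le c_0r_02^{-j}}2^j\cdot r_02^{-j}\,t\ \ge\ c\,t\log\frac1t .$$
By (B1), $n\notin B^{1/p}_{p,\infty}(\Omega)$. $\Box$

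**Remark 3.** Every line field in $BV$ has an orientation in $BV$ [14]. The field (9) shows that this fails in the slightly larger space $B^1_{1,\infty}$.

### 5.3 Circle-valued maps

Mironescu, Russ and Sire [16] left open whether maps in $B^\alpha_{p,q}(\Omega,\mathbb S^1)$ have a phase in the same space when $\alpha>1$, $\alpha p=2$, $p<q<\infty$ and $d\ge3$. They also left open the case $\alpha=1/p$, $q=\infty$. We answer the first question, and the second for $p>1$. Their other open cases are not addressed here.

**Corollary 2.** *Let $\Omega$ be a bounded simply-connected Lipschitz domain.*

*(i) If $\alpha>1$, $\alpha p=2$ and $q<\infty$, then every $u\in B^\alpha_{p,q}(\Omega,\mathbb S^1)$ has the form $e^{i\varphi}$ with $\varphi\in B^\alpha_{p,q}(\Omega,\mathbb R)$.*

*(ii) If $1<p<\infty$, then some $u\in B^{1/p}_{p,\infty}(\Omega,\mathbb S^1)$ has no phase in $B^{1/p}_{p,\infty}(\Omega,\mathbb R)$.*

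**Proof.** (i) Extend $u$ by (B2) to a bounded $f\in B^\alpha_{p,q}(\mathbb R^d,\mathbb R^2)$. Lemma 3 and Theorem 1, applied to the covering $\mathbb R\to\mathbb S^1$, give a line-continuous phase $\varphi$. Since $u\in W^{1,p}$, this phase is absolutely continuous on almost every line parallel to an axis, with derivatives $u_1\partial_ku_2-u_2\partial_ku_1\in L^p$. Poincaré's inequality, applied to the truncations of $\varphi$, shows that $\varphi\in W^{1,p}(\Omega)$.

We have $f\in L^\infty\cap B^\alpha_{p,q}$ and $\nabla f\in B^{-1}_{\infty,\infty}\cap B^{\alpha-1}_{p,q}$. The paraproduct maps $L^\infty\times B^{\alpha-1}_{p,q}$ and $B^{-1}_{\infty,\infty}\times B^\alpha_{p,q}$ into $B^{\alpha-1}_{p,q}$. As $\alpha>1$, the remainder in Bony's decomposition also maps the latter pair into $B^{\alpha-1}_{p,q}$ [1, §2.8]. Hence $f_1\nabla f_2-f_2\nabla f_1\in B^{\alpha-1}_{p,q}(\mathbb R^d)$, and so $\nabla\varphi\in B^{\alpha-1}_{p,q}(\Omega)$. Since $\omega_{M+1}(\varphi,t)\le t\,\omega_M(\nabla\varphi,t)$, the conclusion follows from (B1).

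(ii) Write the field (9) as $P(\cos\psi,\sin\psi,0)$ and let $u=e^{2i\psi}$. This is the auxiliary map of [3]. It is an affine function of $Q$, so it lies in $B^{1/p}_{p,\infty}$. Suppose that $u=e^{i\varphi}$ with $\varphi$ in that space. Then $(\cos\frac\varphi2,\sin\frac\varphi2,0)$ is an orientation of $Q$, and it belongs to $B^{1/p}_{p,\infty}$ by (B1) with $M=1>1/p$. This contradicts the last case in the proof of Theorem 3. $\Box$
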